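\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\hk}{\widehat{\kappa}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\pr}{\operatorname{pr}}

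\begin{document}
\title[A contact obstruction to complete subvarieties]
{A contact obstruction to complete subvarieties of projectivised strata of differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $g\geq2$ and every partition $\mu=(m_1,\ldots,m_n)$ of $2g-2$, no complete surface passes through a very general point of the projectivised stratum $\PP\HH_g(\mu)$. More precisely, the complete subvarieties of dimension at least two lie in countably many subvarieties of codimension at least $g$, and there are none unless
\[
\kappa_\mu:=\sum_{i=1}^n\frac{m_i(m_i+2)}{m_i+1}\geq24.
\]
In particular there are none in genus $g\leq8$. The proof applies Bogomolov vanishing to the contact form defined by the absolute periods. We also extend Mullane's obstruction to complete curves to all strata of $k$-differentials of finite area.
\end{abstract}

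\maketitle

\section{Introduction}

Fix $g\geq2$ and positive integers $\mu=(m_1,\ldots,m_n)$ with sum $2g-2$. The projectivised stratum $\PP\HH_g(\mu)$ is the moduli space of smooth pointed complex curves $(C,p_1,\ldots,p_n)$ of genus $g$ on which $\sum m_ip_i$ is the divisor of a holomorphic differential. It has dimension $2g+n-2$. All subvarieties in this paper are irreducible, and a point is \emph{very general} if it avoids a given countable union of closed subvarieties of positive codimension.

Whether $\PP\HH_g(\mu)$ can contain a complete subvariety of positive dimension is an open problem, which for $n=1$ goes back to Harris; see \cite[Section~2]{ChenAffineGeometry} and \cite[Section~6.2]{ChenYu}. The answer is negative before projectivisation \cite{Gendron,ChenComplete}, and for differentials of infinite area \cite{ChenAffineGeometry,ChenAffine,ChenTahar}. The closest earlier result is due to Mullane \cite{Mullane}. Put
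\begin{equation}\label{eq:kappa}
\kappa_\mu:=\sum_{i=1}^n\frac{m_i(m_i+2)}{m_i+1}=2g-2+\sum_{i=1}^n\frac{m_i}{m_i+1}.
\end{equation}
Using semipositivity of the Hodge bundle, he proved that a complete curve in $\PP\HH_g(\mu)$ forces $\kappa_\mu>12$. This inequality holds automatically once $g\geq7$.

Our main result restricts complete subvarieties in every genus and for every signature. It also doubles the numerical threshold above dimension one.

\begin{theorem}\label{thm:main}
Let $\mu$ be any signature of holomorphic differentials in genus $g\geq2$.
\begin{enumerate}
\item The complete subvarieties of $\PP\HH_g(\mu)$ of dimension at least two are contained in a countable union of closed subvarieties of codimension at least $g$. Hence a complete subvariety through a very general point has dimension at most one.
\item If $\PP\HH_g(\mu)$ contains a complete subvariety of dimension at least two, then $\kappa_\mu\geq24$.
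\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:surfaces}
There is no complete surface in $\PP\HH_g(\mu)$ if $g\leq8$, if $g=9$ and $\mu\neq(1^{16})$, or if $2g+n\leq26$.
\end{corollary}

For comparison, Diaz's theorem \cite{Diaz} bounds the dimension of a complete subvariety of a stratum by $g-2$. In the moduli space of principally polarised abelian varieties, the largest complete subvariety through a very general point has dimension $g-1$, by Grushevsky, Mondello, Salvati Manni and Tsimerman \cite{GMST}. Theorem~\ref{thm:main}(1) shows that for strata the corresponding number does not grow with the genus.

The same holds inside every $\GL_2^+(\RR)$-orbit closure, with the genus replaced by the rank. This includes the loci of double covers arising from strata of quadratic differentials.

\begin{theorem}\label{thm:orbit}
Let $\cN\subset\HH_g(\mu)$ be an orbit closure of rank $\ell$. Every complete subvariety of $\PP\cN$ of dimension $r\geq2$ satisfies $r\leq\ell-1$. All such subvarieties lie in a countable union of closed subvarieties of codimension at least $\ell$ in $\PP\cN$. In particular, $\PP\cN$ contains no complete surface if $\ell\leq2$.
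\end{theorem}

For complete curves we extend Mullane's theorem to $k$-differentials. Let $k\geq1$, and let $\mu=(m_1,\ldots,m_n)$ now consist of integers $m_i>-k$ with sum $k(2g-2)$. Denote the projectivised stratum by $\PP\HH^k_g(\mu)$, and put
\begin{equation}\label{eq:kappahat}
a_i:=1+\frac{m_i}{k},\qquad \alpha_i:=\lceil a_i\rceil-a_i,\qquad
\hk_\mu:=\sum_{i=1}^n\left(a_i+\frac{6\alpha_i(1-\alpha_i)-1}{a_i}\right).
\end{equation}
For $k=1$ we have $\hk_\mu=\kappa_\mu$, and the next statement is the main theorem of \cite{Mullane}.

\begin{theorem}\label{thm:k}
If $\PP\HH^k_g(\mu)$ contains a complete curve, then $\hk_\mu\geq12$. The inequality is strict when $k\leq2$.
\end{theorem}

\begin{corollary}\label{cor:k}
Let $k$ be arbitrary, and suppose that $g\geq3$ and $3g+2n\leq21$. Then no projectivised stratum of holomorphic $k$-differentials of genus $g$ with $n$ zeros contains a complete curve.
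\end{corollary}

The corollary covers at most six zeros in genus three, four in genus four, three in genus five, and one in genus six. The nonvarying quadratic strata among these were already known to be affine \cite{ChenAffine}.

The proof of Theorem~\ref{thm:main} has three steps. Let $\cL$ be the tautological line subbundle of the Hodge bundle $\cE$. If $A_j,B_j$ are the periods of the differential along a symplectic basis, then
\[
\sum_{j=1}^g(A_j\,dB_j-B_j\,dA_j)
\]
defines a map $\beta:\cL^2\to\Omega^1$ on the projectivised stratum. First, $\cL$ is ample on complete subvarieties, so Bogomolov's theorem forces $\beta$ to vanish on those of dimension at least two. Second, evaluating $\beta$ on a deformation of such a subvariety gives a section of $\cL^{-2}$, which must be zero. Thus $\beta$ vanishes on the whole locus swept out by a family of them, and this locus has codimension at least $g$. Third, the vanishing of $\beta$ makes $\cL\oplus(\cE/\cL)^\vee$ a Higgs subbundle of $\cE\oplus\cE^\vee$. This improves the inequality $\deg\cE\geq\deg\cL$ used in \cite{Mullane} to $\deg\cE\geq2\deg\cL$.

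The first two steps adapt ideas from the study of projective contact manifolds; compare Demailly \cite{Demailly} and Kebekus \cite[Proposition~3.1]{Kebekus}. The weak inequality in Theorem~\ref{thm:k} comes from applying Mullane's quotient argument to one eigenbundle of the canonical cover. Our argument in the equality case differs from his, and uses differentials of the second kind to construct a holomorphic connection on $\cL$.

We do not settle the existence of complete \emph{curves} in holomorphic strata with $\kappa_\mu>12$, since Bogomolov's theorem is vacuous in dimension one. We also leave open the equality cases $\kappa_\mu=24$ in Theorem~\ref{thm:main}(2) and $\hk_\mu=12$, $k\geq3$, in Theorem~\ref{thm:k}.

\section{Complete families and their Hodge bundles}

In this section $k$ is arbitrary. Let $\cP$ be the finite cover of $\PP\HH_g^k(\mu)$ obtained by adding a full level three structure. It is quasi-projective and carries a universal curve $f:X\to\cP$ with disjoint sections $\sigma_1,\ldots,\sigma_n$. Finite surjections preserve completeness and dimension, so we may prove all our results on $\cP$.

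The tautological line bundle $\cL_k$ on $\cP$ satisfies
\begin{equation}\label{eq:tautological}
\omega_f^{k}\cong f^*\cL_k\otimes\OO_X\Big(\sum_i m_i\sigma_i\Big).
\end{equation}
We use the rational divisor classes
\[
K=c_1(\omega_f),\qquad \eta=\tfrac1k c_1(\cL_k),\qquad \psi_i=\sigma_i^*K,\qquad \lambda=c_1(f_*\omega_f).
\]
The following relations are due to Chen \cite[Proposition~2.1]{ChenTautological}.

\begin{proposition}\label{prop:relations}
On $\cP$ we have
\[
\psi_i=\frac{\eta}{a_i},\qquad 12\lambda=f_*(K^2)=\sum_i\Big(a_i-\frac1{a_i}\Big)\eta.
\]
Moreover, $\cL_k$ is ample on every complete subvariety of $\cP$.
\end{proposition}

\begin{proof}
By \eqref{eq:tautological}, $K=f^*\eta+\sum(a_i-1)\sigma_i$. Pulling back by $\sigma_i$ gives $\psi_i=\eta-(a_i-1)\psi_i$, which is the first relation. As $\sum(a_i-1)=2g-2$, we also get
\[
f_*(K^2)=(2g-2)\eta+\sum_i(a_i-1)\psi_i=\sum_i(a_i-1)\Big(1+\frac1{a_i}\Big)\eta .
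\]
This equals $12\lambda$ by Mumford's formula. Therefore
\[
f_*(K^2)+\sum_i\psi_i=(2g-2+n)\eta .
\]
The left side is the pullback of an ample class on $\overline{\cM}_{g,n}$ \cite[Theorem~(2.2)]{Cornalba}, and $\cP\to\cM_{g,n}$ is finite.
\end{proof}

We next recall what we need from Hodge theory. Consider a polarised real variation of Hodge structure of types $(1,0)$ and $(0,1)$ on a smooth complete curve $B$. Write $(\cV,\nabla)$ for its flat holomorphic bundle, $\langle\ ,\ \rangle$ for the flat alternating form, and $\cE\subset\cV$ for the Hodge subbundle. The Higgs field is the $\OO_B$-linear map
\[
\theta:\cE\longrightarrow\cE^\vee\otimes\Omega^1_B,\qquad \theta(s)(s')=\langle s',\nabla s\rangle .
\]

\begin{proposition}\label{prop:hodge}
In this situation the following hold.
\begin{enumerate}
\item If subbundles $\cF\subset\cE$ and $\cG\subset\cE^\vee$ satisfy $\theta(\cF)\subset\cG\otimes\Omega^1_B$, then $\deg\cF+\deg\cG\leq0$.
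\item The bundle $\cE$ is nef.
\item If $\cL\subset\cE$ is a subbundle with $\deg(\cE/\cL)=0$, then its orthogonal complement $\cU\subset\cE$ for the Hodge metric is a flat subbundle of $\cV$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is the semistability of the degree zero Higgs bundle $(\cE\oplus\cE^\vee,\theta)$; see \cite[Sections~1 and~4]{Simpson}. Part (2) follows by taking $\cF=0$ on all finite covers of $B$.

For (3), let $S$ be the second fundamental form of $\cL$ in $\cE$. By Griffiths' curvature formula \cite[Theorem~5.2]{Griffiths}, $\deg(\cE/\cL)$ is a positive multiple of $\int_B(\|\theta|_{\cU}\|^2+\|S\|^2)$. If it vanishes, then $\cU$ is preserved by the Chern connection of $\cE$ and is killed by $\theta$. On smooth sections of $\cE$ the flat connection is the sum of these two operators.
\end{proof}

\section{The contact obstruction}

In this section and the next we take $k=1$. We write $\cL=\cL_1$ and $\cE=f_*\omega_f$, so that
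\[
\cL\subset\cE\subset\cV:=R^1f_*\CC\otimes\OO_{\cP}.
\]
We keep the same symbols for the pullbacks of these bundles. Let $\nabla$ be the Gauss--Manin connection and $\langle\ ,\ \rangle$ the cup product.

For a local section $\omega$ of $\cL$ and a local function $h$ we have $\langle h\omega,\nabla(h\omega)\rangle=h^2\langle\omega,\nabla\omega\rangle$. Hence there is a morphism of vector bundles
\[
\beta:\cL^2\longrightarrow\Omega^1_{\cP},\qquad \beta(\omega\otimes\omega)=\langle\omega,\nabla\omega\rangle .
\]
Locally, $\beta$ is the pullback of the standard contact form on $\PP H^1(C,\CC)$. We call a subvariety $V\subset\cP$ \emph{isotropic} if $\beta$ pulls back to zero on its smooth locus.

For $V\subset\cP$, let $V^\times$ be the complement of the zero section in $\cL|_V$. Period coordinates identify $\cP^\times$ locally with $H^1(C,\Sigma;\CC)$, where $\Sigma$ is the set of zeros. Let
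\[
p:H^1(C,\Sigma;\CC)\longrightarrow H^1(C,\CC)
\]
be the natural surjection.

Let $\cN$ be either a connected component of $\HH_g(\mu)$ or an orbit closure, and let $\cP_\cN\subset\cP$ be the preimage of $\PP\cN$. We use the following property of $\cN$.
\begin{quote}
The set $\cP_\cN$ is Zariski closed. In period coordinates, $\cP_\cN^\times$ is locally a finite union of linear subspaces $T$ of dimension $\dim\cN$. Each $p(T)$ is a symplectic subspace of dimension $2\ell$.
\end{quote}
The integer $\ell$ is the \emph{rank} of $\cN$. For a component of the stratum the property is immediate, with $\ell=g$. For an orbit closure it is proved in \cite{EMM,Filip,AEM}.

\begin{lemma}\label{lem:codim}
Let $V\subset\cP_\cN$ be isotropic, and let $x$ be a smooth point of $V^\times$. Then $\dim p(T_xV^\times)\leq\ell$, and $V$ has codimension at least $\ell$ in $\cP_\cN$.
\end{lemma}

\begin{proof}
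Let $A_j,B_j$ be the absolute periods along a symplectic basis, and put $\Theta=\sum(A_j\,dB_j-B_j\,dA_j)$. If we write the points of $\cP^\times$ as $t\omega$ for a local frame $\omega$ of $\cL$, then $\Theta=t^2\langle\omega,\nabla\omega\rangle$. So $\Theta$ vanishes on $V^\times$ near $x$, and hence so does $d\Theta=2\sum dA_j\wedge dB_j$. That is, the cup product vanishes on $p(T_xV^\times)$.

The germ of $V^\times$ at $x$ is irreducible, so it lies in one of the linear subspaces $T$. An isotropic subspace of $p(T)$ has dimension at most $\ell$. Its preimage in $T$ therefore has codimension at least $\ell$.
\end{proof}

We use Bogomolov's vanishing theorem in the following form; see \cite{Bogomolov} or \cite[Corollary~6.9]{EV}.

\begin{theorem}[Bogomolov]\label{thm:bogomolov}
Let $Y$ be a smooth complex projective variety and $\cA$ a line bundle with a nonzero map $\cA\to\Omega^j_Y$. Then $\cA$ has Iitaka dimension at most $j$.
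\end{theorem}

\begin{proposition}\label{prop:isotropic}
Every complete subvariety $W\subset\cP$ of dimension at least two is isotropic.
\end{proposition}

\begin{proof}
Let $Y\to W$ be a projective resolution. By Proposition~\ref{prop:relations}, $\cL$ is big on $Y$, so $\cL^2$ has Iitaka dimension $\dim W\geq2$. By Theorem~\ref{thm:bogomolov}, the map $\cL^2\to\Omega^1_Y$ induced by $\beta$ is zero.
\end{proof}

Isotropy passes from the members of a family to the locus which they sweep out.

\begin{proposition}\label{prop:sweep}
Let $S$ be a variety, and let $\cW\subset\cP\times S$ be a closed subscheme which is flat and projective over $S$, with integral fibres of dimension at least two. Then the closure $V$ of the image of $\cW$ in $\cP$ is isotropic.
\end{proposition}

\begin{proof}
The scheme $\cW$ is integral, so replacing $S$ by a dense open subset does not change $V$. Take a projective resolution $Y\to\cW$. After shrinking $S$, we may assume that $S$ and $\pi:Y\to S$ are smooth, and that each $Y_s\to\cW_s$ is a resolution.

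Let $\beta_Y\in H^0(Y,\Omega^1_Y\otimes\cL^{-2})$ be the pullback of $\beta$, and consider the exact sequence
\[
0\longrightarrow\pi^*\Omega^1_S\otimes\cL^{-2}\longrightarrow\Omega^1_Y\otimes\cL^{-2}\longrightarrow\Omega^1_{Y/S}\otimes\cL^{-2}\longrightarrow0 .
\]
By Proposition~\ref{prop:isotropic}, the image of $\beta_Y$ in the last term vanishes on every fibre. So $\beta_Y$ is a section of the first term. The restriction of that term to $Y_s$ is a direct sum of copies of $\cL^{-2}$. It has no nonzero sections, because $\cL$ is big on $Y_s$. Thus $\beta_Y=0$. Since $Y\to V$ is dominant, it is generically smooth, and $V$ is isotropic.
\end{proof}

\begin{theorem}\label{thm:countable}
The complete subvarieties of $\cP_\cN$ of dimension at least two lie in a countable union of closed subvarieties of codimension at least $\ell$ in $\cP_\cN$.
\end{theorem}

\begin{proof}
Choose a projective closure of $\cP_\cN$. In its Hilbert scheme, the integral subschemes of dimension at least two which miss the boundary form an open subset. This subset has countably many irreducible components. Apply Proposition~\ref{prop:sweep} to the universal family over each reduced component. We obtain countably many closed isotropic subvarieties of $\cP_\cN$, and every complete subvariety of dimension at least two lies in one of them. Lemma~\ref{lem:codim} gives the codimension.
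\end{proof}

Taking for $\cN$ the components of the stratum proves Theorem~\ref{thm:main}(1). The next proposition completes the proof of Theorem~\ref{thm:orbit}.

\begin{proposition}\label{prop:rank}
If $W\subset\cP_\cN$ is complete of dimension $r\geq2$, then $r\leq\ell-1$.
\end{proposition}

\begin{proof}
On a projective resolution $Y\to W$, consider the $\OO_Y$-linear map
\[
u:\cL\otimes\cE\longrightarrow\Omega^1_Y,\qquad u(\omega\otimes s)=\langle s,\nabla\omega\rangle .
\]
Let $j$ be its generic rank. If $j=0$, then $\theta(\cL)=0$ on every smooth curve in $Y$. Proposition~\ref{prop:hodge}(1) then gives $\deg\cL\leq0$ on all these curves, although $\cL$ is big. So $j\geq1$.

The saturation of the image of $\bigwedge^ju$ is a line bundle $\cA\subset\Omega^j_Y$, and there is a nonzero map
\[
\textstyle\bigwedge^j\cE\longrightarrow\cA\otimes\cL^{-j}.
\]
On a suitable blow-up of $Y$ the image of this map is a line bundle, which is nef by Proposition~\ref{prop:hodge}(2). The pullback of $\cA$ is thus the tensor product of $\cL^j$, a nef line bundle and an effective one. Hence $\cA$ is big, and Theorem~\ref{thm:bogomolov} gives $j=r$.

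It follows that at a general point of $W$ we have $\nabla_v\omega\notin\cE$ for every nonzero tangent vector $v$. At a point $x\in W^\times$ above it, $p(T_xW^\times)$ is spanned by $\omega$ and the classes $\nabla_v\omega$, and so has dimension $r+1$. Proposition~\ref{prop:isotropic} and Lemma~\ref{lem:codim} give $r+1\leq\ell$.
\end{proof}

\begin{corollary}
In every projective compactification of a component of $\PP\HH_g(\mu)$, the boundary has codimension at most two.
\end{corollary}

\begin{proof}
Otherwise a general complete intersection surface through any given interior point would miss the boundary, contrary to Theorem~\ref{thm:main}(1).
\end{proof}

\section{The semistability obstruction}

We now turn isotropy into a numerical condition.

\begin{theorem}\label{thm:24}
Let $B$ be a smooth complete curve and $B\to\cP$ a nonconstant map along which $\beta$ pulls back to zero. Then $\kappa_\mu\geq24$.
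\end{theorem}

\begin{proof}
For a local section $\omega$ of $\cL$ on $B$, the hypothesis says that $\theta(\omega)(\omega)=0$. Equivalently,
\[
\theta(\cL)\subset(\cE/\cL)^\vee\otimes\Omega^1_B .
\]
Proposition~\ref{prop:hodge}(1) gives $\deg\cL-\deg(\cE/\cL)\leq0$, so $\deg\cE\geq2\deg\cL$. By Proposition~\ref{prop:relations}, $12\deg\cE=\kappa_\mu\deg\cL$ and $\deg\cL>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $Y$ be a projective resolution of a complete subvariety of $\cP$ of dimension at least two. By Proposition~\ref{prop:isotropic}, $\beta$ pulls back to zero on $Y$. Apply Theorem~\ref{thm:24} to a general complete intersection curve in $Y$.
\end{proof}

\section{Complete curves in strata of $k$-differentials}\label{sec:k}

Let $k$ be arbitrary again, and suppose that $\PP\HH^k_g(\mu)$ contains a complete curve. Then there is a nonconstant map $B\to\cP$ from a smooth complete curve. We write $f:X\to B$ for the induced family, and $\eta_B,\lambda_B$ for the degrees of $\eta,\lambda$ on $B$.

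After a finite base change the degree of $\cL_k$ is divisible by $k$. We can then choose a line bundle $\cL$ on $B$ with $\cL^k\cong\cL_k$. By Proposition~\ref{prop:relations}, $\deg\cL=\eta_B>0$. Define
\[
\cF:=f^*\cL\otimes\OO_X\Big(\sum_i(\lceil a_i\rceil-1)\sigma_i\Big),\qquad \cR:=\cF\otimes\omega_f^{-1}.
\]
By \eqref{eq:tautological}, $\cR^k\cong\OO_X(\sum k\alpha_i\sigma_i)$. Let $\pi:\widehat X\to X$ be the associated normalised cyclic cover of degree $k$. The sections $\sigma_i$ are disjoint, so $\widehat f:\widehat X\to B$ is a smooth family of possibly disconnected curves. Its fibres are the canonical covers of the $k$-differentials.

Since $0\leq\alpha_i<1$, the line bundle $\cR^{-1}$ is one of the eigensheaves of $\pi_*\OO_{\widehat X}$ \cite[Section~3]{EV}. By duality, $\cF=\omega_f\otimes\cR$ is an eigensheaf of $\pi_*\omega_{\widehat f}$. Hence
\[
\cE_1:=f_*\cF
\]
is a direct summand of the Hodge bundle of $\widehat f$. As $\lceil a_i\rceil\geq1$, there is a natural map $f^*\cL\to\cF$. It is nonzero on each fibre, and so makes $\cL$ a line subbundle of $\cE_1$.

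The next computation is standard; compare \cite[Theorem~2]{EKZ} for $k=2$ and \cite{Chiodo} in general.

\begin{lemma}\label{lem:degree}
We have $12\deg\cE_1=\hk_\mu\,\eta_B$.
\end{lemma}

\begin{proof}
The bundle $R^1f_*\cF$ is a direct summand of $R^1\widehat f_*\omega_{\widehat f}$, which becomes trivial on a finite \'etale cover of $B$. So it has degree zero. Numerically $\cR\equiv\sum\alpha_i\sigma_i$, and $K\cdot\sigma_i=-\sigma_i^2=\eta_B/a_i$. Riemann--Roch for $f$ therefore gives
\[
\deg\cE_1=\lambda_B+\frac12\,\cR\cdot(\cR+K)=\lambda_B+\frac12\sum_i\frac{\alpha_i(1-\alpha_i)}{a_i}\,\eta_B .
\]
Substitute the value of $\lambda_B$ from Proposition~\ref{prop:relations}.
\end{proof}

\begin{theorem}\label{thm:weak}
If $\PP\HH^k_g(\mu)$ contains a complete curve, then $\hk_\mu\geq12$.
\end{theorem}

\begin{proof}
The bundle $\cE_1/\cL$ is a quotient of the Hodge bundle of $\widehat f$. By Proposition~\ref{prop:hodge}(2) and Lemma~\ref{lem:degree},
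\begin{equation}\label{eq:quotient}
0\leq12\deg(\cE_1/\cL)=(\hk_\mu-12)\,\eta_B ,
\end{equation}
and $\eta_B>0$.
\end{proof}

\section{The case $\hk_\mu=12$}

It remains to exclude equality for $k\leq2$. The model for the argument is the splitting of the Hodge filtration of an elliptic curve by the differential $\wp(z)\,dz$. To normalise the analogous differential we use the flat coordinate at a zero, as in the work of Kokotov and Korotkin \cite{KK}.

\begin{theorem}\label{thm:equality}
If $k\leq2$ and $\hk_\mu=12$, then $\PP\HH^k_g(\mu)$ contains no complete curve.
\end{theorem}

\begin{proof}
Suppose otherwise, and keep the notation of Section~\ref{sec:k}. If $k=1$, let $\cV$ be the flat bundle of first cohomology of $\widehat f=f$. If $k=2$, let $\cV$ be the anti-invariant part of the first cohomology of $\widehat f$ under the covering involution $\iota$; in this case all differentials below are required to be anti-invariant. In both cases $\cV$ underlies a polarised real variation of Hodge structure with Hodge bundle $\cE_1$.

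By \eqref{eq:quotient} and Proposition~\ref{prop:hodge}(3), there is an orthogonal decomposition $\cE_1=\cL\oplus\cU$ with $\cU$ flat in $\cV$. The cup product is nondegenerate on $\cU\oplus\overline\cU$. Let $\cV_0$ be the annihilator of this subbundle. Then
\begin{equation}\label{eq:flat}
\cV=\cV_0\oplus\cU\oplus\overline\cU
\end{equation}
is a decomposition into flat bundles, and $\cV_0$ has rank two and contains $\cL$. Let $\pr:\cV\to\cV_0$ be the projection.

After an \'etale base change, choose a section $q$ of $\widehat f$ above $\sigma_1$. A local frame $\omega$ of $\cL$ is a family of holomorphic differentials on the fibres of $\widehat f$. Its divisor is supported on the preimage of the sections $\sigma_i$, which is a disjoint union of curves \'etale over $B$. So $\omega$ has constant vanishing order $e-1\geq0$ along $q$. The fibrewise primitive $z=\int_q\omega$ is holomorphic near $q$ and vanishes there to order $e$.

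We claim that there is a unique holomorphic family of meromorphic differentials $\xi_\omega$ such that
\begin{enumerate}
\item[(a)] $\xi_\omega-dz/z^2$ is holomorphic at $q$, and $\xi_\omega$ has no poles outside the orbit of $q$ under the covering group;
\item[(b)] the class $[\xi_\omega]\in\cV$ has zero component in $\cU$ with respect to \eqref{eq:flat};
\item[(c)] $\Res_q(\xi_\omega/z)=0$.
\end{enumerate}
The principal part $dz/z^2$ has no residue. Hence, locally on $B$, it is the principal part of a family $\xi$ of differentials with no other pole. For $k=1$ this gives (a). For $k=2$ we replace $\xi$ by $\xi-\iota^*\xi$ if $\iota q\neq q$. If $\iota q=q$, then $\iota^*z=-z$, and we replace $\xi$ by $\frac12(\xi-\iota^*\xi)$.

A solution of (a) has no residues, so its periods define a holomorphic section of $\cV$. The solution is unique up to a section of $\cE_1=\cL\oplus\cU$. Condition (b) removes the ambiguity in $\cU$. Condition (c) then removes the ambiguity in $\cL$, because $\Res_q(\omega/z)=e\neq0$. This proves the claim.

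By uniqueness, $\xi_{h\omega}=h^{-1}\xi_\omega$ for every local unit $h$ on $B$. Thus $\omega^{-1}\mapsto\pr[\xi_\omega]$ defines a global holomorphic map $\cL^{-1}\to\cV_0$. Let $N\in\{1,2\}$ be the size of the orbit of $q$. As $\omega\in\cV_0$, the reciprocity law for differentials of the first and second kind gives
\[
\langle\omega,\pr[\xi_\omega]\rangle=\langle\omega,[\xi_\omega]\rangle=\pm2\pi\sqrt{-1}\,N\Res_q(z\,\xi_\omega)=\pm2\pi\sqrt{-1}\,Ne\neq0 .
\]
Therefore $\cV_0=\cL\oplus\cL^{-1}$ as a holomorphic bundle. Composing $\nabla$ with the projection onto $\cL$ gives a holomorphic connection on $\cL$. This forces $\deg\cL=0$, whereas $\eta_B>0$.
\end{proof}

Theorems~\ref{thm:weak} and~\ref{thm:equality} together prove Theorem~\ref{thm:k}.

\section{Numerical consequences}

\begin{proof}[Proof of Corollary~\ref{cor:surfaces}]
For $m\geq1$ we have $m/(m+1)\leq m/2$, with equality only for $m=1$. By \eqref{eq:kappa}, $\kappa_\mu\leq3g-3$, with equality only for $\mu=(1^{2g-2})$. The same formula gives $\kappa_\mu<2g-2+n$. So $\kappa_\mu<24$ in each of the listed cases, and Theorem~\ref{thm:main}(2) applies.
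\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:k}]
By \eqref{eq:kappahat},
\[
\hk_\mu=2g-2+n+\sum_i\varepsilon_i,\qquad \varepsilon_i:=\frac{6\alpha_i(1-\alpha_i)-1}{a_i},
\]
and $a_i>1$ for all $i$. If $a_i\leq2$, then $\alpha_i=2-a_i$ and
\[
\varepsilon_i=18-6a_i-\frac{13}{a_i}\leq18-2\sqrt{78}<0.34 .
\]
If $5/3\leq a_i\leq2$, then $\alpha_i\leq1/3$ and $\varepsilon_i\leq1/5$. If $a_i\geq2$, then $\varepsilon_i\leq1/(2a_i)\leq1/4$.

The hypotheses give $n\leq6$, so the mean $1+(2g-2)/n$ of the $a_i$ is at least $5/3$. Hence at least one $\varepsilon_i$ is at most $1/4$, and
\[
\sum_i\varepsilon_i\leq0.34\,(n-1)+0.25<\frac n3 .
\]
It follows that $\hk_\mu<2g-2+\frac43n\leq12$. Now apply Theorem~\ref{thm:k}.
\end{proof}

For quadratic differentials, with simple poles allowed, Theorem~\ref{thm:k} takes the following form.

\begin{corollary}
The stratum $\PP\HH^2_g(\mu)$ contains no complete curve if
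\[
2g-2+n+\sum_{m_i\ \mathrm{odd}}\frac1{m_i+2}-\sum_{m_i\ \mathrm{even}}\frac2{m_i+2}\leq12 .
\]
This includes every stratum of holomorphic quadratic differentials in genus three other than $(1^8)$ and $(2,1^6)$, and the stratum $(2^8)$ in genus five.
\end{corollary}

\begin{proof}
Here $a_i=(m_i+2)/2$, and $\alpha_i$ is $1/2$ for odd $m_i$ and $0$ for even $m_i$. So the left side is $\hk_\mu$. The genus three signatures in question are those with $n\leq6$, for which $\hk_\mu<12$ by the preceding proof. For $\mu=(2^8)$ we have $\hk_\mu=12$.
\end{proof}

\end{document}
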